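\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\Dom{\operatorname{Dom}}
\DeclareMathOperator{\sign}{sign}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathcal{H}}
\newcommand\EE{\mathcal{E}}
\newcommand\rd{\mathrm{d}}
\newcommand\ii{\mathrm{i}}
\newcommand{\VEC}[1]{{\boldsymbol{#1}}}
\newcommand\DC{\VEC{D}}
\newcommand\Dt{\overline{D}_{\VEC{t}}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\newcommand\ST{ST\textsuperscript{2}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

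\title{Assembling tangled spectral triples with resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fries, Goffeng and Masters showed that suitable signed powers of the operators in a strictly tangled spectral triple add up to a higher order spectral triple. We give a short proof of their theorem, for the same exponents and with the same bound on the order. A signed power is written as an integral of dilates of one rational function, whose commutators are estimated by the resolvent identity and a single spectral cut. No complex powers or interpolation theorems are needed.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple measures all directions of a noncommutative space with one operator. This is too rigid for the Rumin complex, for nilpotent groups and for parabolic dynamical systems, where commutators in one direction are controlled only by powers of the operators in other directions. For such situations, Fries--Goffeng--Masters \cite{FGM} introduced \emph{strictly tangled spectral triples} (\ST{}s). These have a finite anticommuting collection $\DC=(D_j)_{j\in I}$ in place of a Dirac operator, and a matrix $\VEC{\epsilon}$ recording that $[D_i,a]$ is bounded relative to the operators $|D_j|^{\epsilon_{ij}}$. The link to $K$-homology is the following theorem, in which $x\pw{t}:=\sign(x)|x|^t$.

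\begin{mainthm}[Fries--Goffeng--Masters]
\label{main}
Let $(\mathcal{A},\HH,\DC)$ be an \ST{} with bounding matrix $\VEC{\epsilon}$, and let $\VEC{t}\in(0,\infty)^I$ satisfy $\epsilon_{ij}t_i<t_j$ for all $i,j$. Suppose that every $t_j\leq 1$, or that the \ST{} is regular. Then
\[ \Dt:=\sum_{j\in I}D_j\pw{t_j} \]
makes $(\mathcal{A},\HH,\Dt)$ a higher order spectral triple.
\end{mainthm}

We prove the full quantitative version \cite[Theorem 4.2]{FGM}, which allows intermediate regularity and bounds the order, as Theorem \ref{assembly}. As in the proofs of \cite{FGM}, anticommutation is understood in the spectral sense. Definition \ref{anti} makes this explicit, and Example \ref{nelson} shows that the theorem is false for the purely algebraic notion. \medskip

The difficulty is to pass from a bound on $[D_i,a]$ to a bound on $[D_i\pw{t_i},a]$. For bounded commutators and exponents below one this is classical, cf.~\cite[Lemma 10.17]{GVF}, and Goffeng--Mesland--Rennie \cite[\S1.5]{GMR} consider larger exponents under a mapping condition on the commutators. The general case is treated in \cite[Appendix A]{FGM}, which refers to Masters' thesis \cite{Masters} for Hilbert modules. That argument estimates commutators with complex powers, controls their growth along vertical lines, and applies the three-line theorem with a Gaussian weight. The proof in \cite{FGM} also calls on an interpolation theorem for domains of powers and on the Kaad--Lesch theorem on sums of self-adjoint operators.

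Our proof uses only the spectral theorem, the resolvent identity and the closed graph theorem. For $w(x)=x/(1+x^2)$ and an odd integer $N>t$, scaling gives
\[ c\,x\pw{t}=\int_0^\infty w(x/\lambda)^N\lambda^{t-1}\,\rd\lambda . \]
The commutator $[w(D_i/\lambda)^N,a]$ has two evident relative bounds. One has size $\lambda^{-1}$, because $w$ is the real part of a resolvent. The other has size $\lambda^{-r}$ when $a$ preserves $\Dom|D_i|^r$, because $|w(x)|^N\leq|x|^r$ for $0\leq r\leq N$. Using the better of the two on each part of the spectrum makes the integral converge. Exponents below one are just the case $r=0$. \medskip

These devices all have precedents. Resolvent integrals have served to estimate commutators in $KK$-theory since Baaj--Julg \cite{BJ}. The formula above is a Calder\'on reproducing formula, and the use of an $N$th power to reach large exponents is as in Komatsu \cite{Komatsu}. Bounding each scale in two ways is the strategy of Aleksandrov--Peller \cite{AP} for operator H\"older functions. The spectral cut is the usual one from real interpolation of weighted $L^2$-spaces \cite[Chapter 5]{BL}. Our contribution is to combine them into a direct proof, and no result from these works is assumed.

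Section \ref{prelim} fixes the definitions. Section \ref{proofsec} deduces the theorem from the commutator estimate, which is proved in Appendix \ref{app}.

\section{Preliminaries}
\label{prelim}

The definitions below come from \cite{FGM}. Throughout, $\HH$ is a Hilbert space and $\mathcal{A}\subseteq\mathbb{B}(\HH)$ is a $*$-subalgebra. We set $|x|^0=1$ for all real $x$. The constant implicit in $\lesssim$ never depends on the vector $\xi$ or the scale $\lambda$. An inequality between self-adjoint operators with commuting spectral projections is meant pointwise on their joint spectrum.

\subsection{Higher order spectral triples}

\begin{definition}
Let $D$ be self-adjoint and $m\geq1$. We call $(\mathcal{A},\HH,D)$ a \emph{higher order spectral triple} of order $m$ if each $a\in\mathcal{A}$ preserves $\Dom D$, the operators $a(\ii\pm D)^{-1}$ are compact, and $[D,a](1+|D|^{1-1/m})^{-1}$ is bounded.
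\end{definition}

\subsection{Anticommuting operators}

\begin{definition}
\label{anti}
A finite collection $\DC=(D_j)_{j\in I}$ of self-adjoint operators is \emph{strictly anticommuting} if the $D_j$ have a common invariant core $\mathcal{C}$ and, for $j\neq k$,
\begin{enumerate}
\item[(a)] $D_jD_k+D_kD_j=0$ on $\mathcal{C}$;
\item[(b)] the spectral projections of $D_j$ commute with those of $D_k^2$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (b) is the spectral form of the identity $D_jD_k^2=D_k^2D_j$, which holds on $\mathcal{C}$ by (a). Only (a) is displayed in \cite[Definition 3.1]{FGM}, but the spectral form is the one used there. Lemma 3.7 of that paper rests on a joint functional calculus for the $D_j^2$, and its Theorem A.1 is applied by moving functions of $D_i$ past powers of $1+\sum_j|D_j|^{t_j}$.
\end{remark}

By (b), the $|D_j|$ have a joint spectral measure, which commutes with every $D_k$. For $\VEC{t}\in(0,\infty)^I$ we use it to define
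\[ \Delta^{\VEC{t}}:=\sum_j|D_j|^{2t_j},\qquad \Lambda:=(1+\Delta^{\VEC{t}})^{1/2},\qquad P_n:=1_{[0,n]}(\Lambda),\qquad \EE:=\bigcup_{n\geq1}P_n\HH . \]
Then $|D_j|^{t_j}\leq\Lambda$, and the domain $\bigcap_j\Dom|D_j|^{t_j}$ of $\Dt$ equals $\Dom\Lambda$. The next fact is standard, cf.~\cite{Pedersen,Vasilescu}.

\begin{lemma}
\label{sa}
The operator $\Dt$ is self-adjoint, and $1+\Dt^2=\Lambda^2$.
\end{lemma}

\begin{proof}
Each $D_j$ restricts to a bounded self-adjoint operator on $\HH_n:=(P_n-P_{n-1})\HH$, and $\HH=\bigoplus_{n\geq1}\HH_n$. For $j\neq k$, $\xi\in\HH_n$ and $\eta\in\mathcal{C}$,
\[ \langle\eta,(D_jD_k+D_kD_j)\xi\rangle=\langle(D_kD_j+D_jD_k)\eta,\xi\rangle=0, \]
so the restrictions anticommute. Since $x\pw{t}$ is a locally uniform limit of odd polynomials, the $D_j\pw{t_j}$ also anticommute on $\HH_n$. Thus $\Dt|_{\HH_n}$ is bounded and self-adjoint with square $\Delta^{\VEC{t}}|_{\HH_n}$. The direct sum of these operators is self-adjoint with square $\Delta^{\VEC{t}}$. It therefore has domain $\Dom\Lambda$ and equals $\Dt$.
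\end{proof}

\subsection{Strictly tangled spectral triples}

A matrix $\VEC{\epsilon}\in M_I([0,\infty))$ satisfies the \emph{decreasing cycle condition} if all cyclic products $\epsilon_{i_1i_2}\epsilon_{i_2i_3}\cdots\epsilon_{i_ki_1}$ are less than $1$. The cone
\[ \Omega(\VEC{\epsilon}):=\{\VEC{t}\in(0,\infty)^I:\epsilon_{ij}t_i<t_j\text{ for all }i,j\} \]
is then non-empty, by the usual longest path argument. Indeed, choose $q>1$ so that the finitely many simple cycles still have product less than $1$ for $q\VEC{\epsilon}$. Let $t_j$ be the largest product of entries of $q\VEC{\epsilon}$ along a path ending at $j$, the empty path counting as $1$. The maximum exists because deleting a cycle never lowers the product, and $t_j\geq\max\{1,q\epsilon_{ij}t_i\}>\epsilon_{ij}t_i$.

\begin{definition}
\label{st2}
Let $\DC$ be strictly anticommuting and let $\VEC{\epsilon}$ satisfy the decreasing cycle condition. We call $(\mathcal{A},\HH,\DC)$ an \emph{\ST{} with bounding matrix} $\VEC{\epsilon}$ if, for all $a\in\mathcal{A}$ and $i\in I$,
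\begin{enumerate}
\item $a$ preserves $\Dom D_i$;
\item $a(1+\Delta^{\VEC{s}})^{-1}$ is compact for some $\VEC{s}\in(0,\infty)^I$;
\item $[D_i,a]\bigl(1+\sum_j|D_j|^{\epsilon_{ij}}\bigr)^{-1}$ is bounded.
\end{enumerate}
Given $\VEC{\rho}\in[1,\infty]^I$, it is \emph{$\VEC{\rho}$-preserving} if $\mathcal{A}$ preserves each $\Dom|D_i|^{\rho_i}$. For $\rho_i=\infty$ this is required of every power $|D_i|^r$ with $1\leq r<\infty$. It is \emph{regular} if $\mathcal{A}$ and the $[D_j,\mathcal{A}]$ preserve $\Dom\Delta^{\VEC{s}}$ for every $\VEC{s}$.
\end{definition}

\section{Higher order spectral triples from tangled ones}
\label{proofsec}

Every \ST{} is $(1,\ldots,1)$-preserving, so the following statement contains Theorem \ref{main}.

\begin{thm}[{\cite[Theorems 1 and 4.2]{FGM}}]
\label{assembly}
Let $(\mathcal{A},\HH,\DC)$ be a $\VEC{\rho}$-preserving \ST{} with bounding matrix $\VEC{\epsilon}$. Let $\VEC{t}\in\Omega(\VEC{\epsilon})$ be such that, for each $i$, either $t_i\leq1$ or $t_i<\rho_i$. Then $(\mathcal{A},\HH,\Dt)$ is a higher order spectral triple of order $m$ whenever
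\begin{equation}
\label{order}
m>\max_{i,j\in I}\ \max\Bigl\{1,\frac{\rho_i-1}{\rho_i-t_i}\,t_i\Bigr\}\Bigl(1-\frac{\epsilon_{ij}t_i}{t_j}\Bigr)^{-1}.
\end{equation}
Here $\frac{\rho_i-1}{\rho_i-t_i}$ stands for $1$ if $\rho_i=\infty$ or $\rho_i=t_i=1$. For a regular \ST{}, the conclusion holds with $\VEC{\rho}=(\infty,\ldots,\infty)$.
\end{thm}

\begin{proof}
Self-adjointness is Lemma \ref{sa}. Fix $a\in\mathcal{A}$. Since $(1+\Delta^{\VEC{s}})P_n$ is bounded, axiom (2) makes $aP_n$ compact. As $\|(1-P_n)(\ii\pm\Dt)^{-1}\|\leq1/n$, the operators $a(\ii\pm\Dt)^{-1}$ are compact too.

We claim that, for each $i$, we have $a\EE\subseteq\Dom|D_i|^{t_i}$ and
\begin{equation}
\label{claim}
\|[D_i\pw{t_i},a]\xi\|\lesssim\|\Lambda^{1-1/m}\xi\|\qquad(\xi\in\EE).
\end{equation}
Put $B:=\Lambda^{1/t_i}$ and $\theta:=\max_j\epsilon_{ij}t_i/t_j<1$. Then $|D_i|\leq B$ and $|D_j|^{\epsilon_{ij}}\leq B^\theta$, so axioms (1) and (3) give $a\EE\subseteq\Dom D_i$ and
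\[ \|[D_i,a]\xi\|\lesssim\|B^\theta\xi\|\qquad(\xi\in\EE). \]
If $t_i=1$ this proves the claim, since $\theta<1-1/m$ by \eqref{order}.

Otherwise, take $r=0$ if $t_i<1$, take $r=\rho_i$ if $1<t_i<\rho_i<\infty$, and take $r$ finite and sufficiently large if $1<t_i<\rho_i=\infty$. In each case $t_i$ lies strictly between $r$ and $1$, and \eqref{order} gives
\begin{equation}
\label{gain}
\frac{t_i}{m}<(1-\theta)\,\frac{r-t_i}{r-1}.
\end{equation}
Moreover, $a$ maps $\Dom B^r$ into $\Dom|D_i|^r$. This is trivial for $r=0$. For $r>1$ the first space lies in the second, and $a$ preserves one of them: the second in the $\VEC{\rho}$-preserving case, and the first, which is $\Dom\Delta^{r\VEC{t}/(2t_i)}$, in the regular case. Hence $|D_i|^raB^{-r}$ is bounded by the closed graph theorem. By \eqref{gain}, Theorem \ref{key} applies with $A=D_i$, $t=t_i$ and $\gamma=t_i-t_i/m$. Since $B^\gamma=\Lambda^{1-1/m}$, the claim follows.

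Summing over $i$, we obtain $a\EE\subseteq\Dom\Dt$ and
\begin{equation}
\label{total}
\|[\Dt,a]\xi\|\lesssim\|\Lambda^{1-1/m}\xi\|\lesssim\|(1+|\Dt|^{1-1/m})\xi\|\qquad(\xi\in\EE).
\end{equation}
For $\xi\in\Dom\Dt$ we have $\Lambda P_n\xi\to\Lambda\xi$, so $\Dt aP_n\xi=a\Dt P_n\xi+[\Dt,a]P_n\xi$ converges by \eqref{total}. As $\Dt$ is closed, $a\xi\in\Dom\Dt$ and \eqref{total} holds for $\xi$.
\end{proof}

\begin{remark}
When all $t_i\leq1$, axiom (1) enters only through the inclusions $a\EE\subseteq\Dom D_i$, and axiom (3) is needed only on $\EE$. This matters for the shear of the torus $\R^2/\Z^2$ in \cite[\S3.4.3]{FGM}. There $a=e^{2\pi\ii x}$ acts on the $n$th summand of $\ell^2(\Z)\otimes L^2(\R^2/\Z^2,\C^2)$ as $e^{2\pi\ii(x\pm ny)}$. For a constant spinor $v\neq0$, it sends $\sum_{n\geq1}n^{-1}\delta_n\otimes v\in\ker(1\otimes D)$ outside $\Dom(1\otimes D)$, so axiom (1) fails as stated. The weaker inclusions do hold, because $\mathcal{A}\EE$ consists of finitely supported sequences of smooth spinors.
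\end{remark}

We end the section by showing that condition (b) of Definition \ref{anti} cannot be omitted. The proof above does not depend on this.

\begin{example}
\label{nelson}
We use a compact variant of Nelson's example \cite[\S VIII.5]{RS}. Let $X$ be a double cover of $\R^2/\Z^2$ branched over two points, with the branch points removed and the flat metric lifted. With $\sigma_1,\sigma_2$ the Pauli matrices, the symmetric operators $-\ii\sigma_1\partial_x$ and $-\ii\sigma_2\partial_y$ preserve $\mathcal{C}=C_c^\infty(X,\C^2)$ and anticommute on it. Up to a null set, $X$ is a finite disjoint union of open cylinders rotated by $\partial_x$. By Fourier series, the first operator is essentially self-adjoint already on the test functions supported in these cylinders. The second is treated likewise, so the closures $D_1,D_2$ are self-adjoint and satisfy (a).

The space $\mathcal{C}$ is dense in $H^1(X,\C^2)$, by truncation and logarithmic cut-offs at the branch points, so $\Dom D_1\cap\Dom D_2=H^1(X,\C^2)$. This space embeds compactly in $L^2$, by Rellich's theorem on finitely many rectangles. Thus axioms (1)--(3) hold for $\mathcal{A}=\C$ and $\VEC{\epsilon}=0$, with $\Delta^{(1,1)}$ defined by its quadratic form as in \cite{FGM}.

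Now centre $z=x+\ii y$ at a branch point and let $\chi$ be a cut-off equal to $1$ near it. The spinor $\psi=(\chi z^{-1/2},0)$ is single valued, square integrable and holomorphic near the branch point. Hence $(\sigma_1\partial_x+\sigma_2\partial_y)\psi\in L^2$, and the density of $\mathcal{C}$ gives $\psi\in\Dom(D_1+D_2)^*$. But $\psi\notin H^1$, so $\overline{D}_{(1,1)}=D_1+D_2$ is not self-adjoint.
\end{example}

\appendix

\section{Commutators with signed powers}
\label{app}

Let $A$ and $B\geq1$ be self-adjoint operators on $\HH$ with commuting spectral projections and $|A|\leq B$. Put $\EE:=\bigcup_n1_{[0,n]}(B)\HH$. This space lies in the domain of every positive power of $|A|$ and $B$, and is invariant under bounded Borel functions of either $A$ or $B$.

\begin{thm}
\label{key}
Let $\theta\in[0,1)$ and $r\in[0,\infty)\setminus\{1\}$. Suppose that $a\in\mathbb{B}(\HH)$ maps $\EE$ into $\Dom A\cap\Dom|A|^r$ and that
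\[ \|[A,a]\xi\|\lesssim\|B^\theta\xi\|\quad\text{and}\quad\||A|^ra\xi\|\lesssim\|B^r\xi\|\qquad(\xi\in\EE). \]
If $t$ lies strictly between $r$ and $1$, then $\|[A\pw{t},a]\xi\|\lesssim\|B^\gamma\xi\|$ on $\EE$ for every
\[ \gamma>\beta(t):=t-(1-\theta)\,\frac{r-t}{r-1}. \]
\end{thm}

Fix an odd integer $N>\max\{1,r\}$. With $w(x)=x/(1+x^2)$ and $\lambda>0$, set
\[ W_\lambda:=w(A/\lambda)=\frac{\lambda}{2}\bigl((A+\ii\lambda)^{-1}+(A-\ii\lambda)^{-1}\bigr),\qquad X_\lambda:=[W_\lambda^N,a]. \]
We first estimate a single scale.

\begin{lemma}
\label{scale}
Under the hypotheses of Theorem \ref{key}, every $\alpha$ between $r$ and $1$ satisfies $\beta(\alpha)\geq0$ and
\[ \|X_\lambda\xi\|\lesssim\lambda^{-\alpha}\|B^{\beta(\alpha)}\xi\|\qquad(\xi\in\EE,\ \lambda>0). \]
\end{lemma}

\begin{proof}
The resolvents $R=(A\pm\ii\lambda)^{-1}$ have norm at most $\lambda^{-1}$, commute with $B$, and satisfy $[R,a]=-R[A,a]R$ on $\EE$. Hence $\|[W_\lambda,a]\xi\|\lesssim\lambda^{-1}\|B^\theta\xi\|$. As $W_\lambda$ is a contraction commuting with $B$, the Leibniz rule $X_\lambda=\sum_{k=0}^{N-1}W_\lambda^k[W_\lambda,a]W_\lambda^{N-1-k}$ gives
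\begin{equation}
\label{first}
\|X_\lambda\xi\|\lesssim\lambda^{-1}\|B^\theta\xi\|.
\end{equation}
Next, $|w(x)|^N\leq\min\{1,|x|\}^N\leq|x|^r$. Estimating the two terms of the commutator separately gives
\begin{equation}
\label{second}
\|X_\lambda\xi\|\leq\lambda^{-r}\bigl(\||A|^ra\xi\|+\|a\|\,\||A|^r\xi\|\bigr)\lesssim\lambda^{-r}\|B^r\xi\|.
\end{equation}
Let $Q$ be the spectral projection of $B$ for the set $\{b\geq1:\lambda^{-1}b^\theta\leq\lambda^{-r}b^r\}$. Apply \eqref{first} to $Q\xi$ and \eqref{second} to $(1-Q)\xi$. Since $\min\{u,v\}\leq u^sv^{1-s}$ for $u,v>0$ and $s\in[0,1]$, we get
\[ \|X_\lambda\xi\|\lesssim\bigl\|\min\{\lambda^{-1}B^\theta,\lambda^{-r}B^r\}\,\xi\bigr\|\leq\lambda^{-s-(1-s)r}\,\|B^{s\theta+(1-s)r}\xi\|. \]
For $s=\frac{r-\alpha}{r-1}$ we have $s+(1-s)r=\alpha$ and $s\theta+(1-s)r=\beta(\alpha)$, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
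Since $0<t<N$, the constant $c:=\int_0^\infty w(1/u)^Nu^{t-1}\,\rd u$ is finite and positive. As $w^N$ is odd, the substitution $\lambda=|x|u$ gives
\[ c\,x\pw{t}=\int_0^\infty w(x/\lambda)^N\lambda^{t-1}\,\rd\lambda\qquad(x\in\R). \]
The integral of the absolute value is $c|x|^t$. The spectral theorem and Fubini's theorem therefore yield
\[ c\,\langle\eta,A\pw{t}\zeta\rangle=\int_0^\infty\langle\eta,W_\lambda^N\zeta\rangle\,\lambda^{t-1}\,\rd\lambda\qquad(\eta\in\HH,\ \zeta\in\Dom|A|^t). \]
Let $\xi\in\EE$. Both $\xi$ and $a\xi$ lie in $\Dom|A|^t$, because $t<\max\{1,r\}$. Apply the last identity to the pairs $(\eta,a\xi)$ and $(a^*\eta,\xi)$, subtract, and take the supremum over unit vectors $\eta$. This gives
\[ c\,\|[A\pw{t},a]\xi\|\leq\int_0^\infty\|X_\lambda\xi\|\,\lambda^{t-1}\,\rd\lambda . \]
By continuity of $\beta$, there is an $\alpha>t$ between $r$ and $1$ with $\beta(\alpha)\leq\gamma$. Using $\|X_\lambda\|\leq2\|a\|$ for $\lambda\leq1$ and Lemma \ref{scale} for $\lambda\geq1$, we conclude that
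\[ \|[A\pw{t},a]\xi\|\lesssim\|\xi\|\int_0^1\lambda^{t-1}\,\rd\lambda+\|B^{\beta(\alpha)}\xi\|\int_1^\infty\lambda^{t-\alpha-1}\,\rd\lambda\lesssim\|B^\gamma\xi\|. \qedhere \]
\end{proof}

\end{document}
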